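\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\title{Generalized Huygens' principle for hyperbolic-parabolic\\ balance laws in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} The generalized Huygens' principle is known for several rotation invariant models, such as the compressible Navier-Stokes equations \cite{LW} and the Euler/Navier-Stokes two-phase model \cite{WZ}. We prove a form of it for all hyperbolic-parabolic balance laws with symmetric linearization under the Shizuta-Kawashima condition, in every dimension $d\ge2$. Nothing is assumed about the multiplicity or the curvature of the characteristics, so compressible magnetohydrodynamics around a nonzero magnetic field is included. Along every ray $x=ty$ outside the wave front of the inviscid equilibrium system, a small localized solution is $O(t^{-d})$, and $t^dU(ty,t)$ converges locally uniformly to the inviscid fundamental solution applied to the conserved quantities. An example shows that the wave front cannot be replaced by the singular support of this fundamental solution. We also show that the Hoff-Zumbrun $L^p$-rates, $1\le p\le2$, hold for all these systems.

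\section{Introduction}

This paper concerns the space-time behavior of solutions to a general system of balance laws
\begin{equation}\label{sys}
U_t+\sum_{j=1}^d\partial_jf^j(U)=\sum_{j,k=1}^d\partial_j\big(B^{jk}(U)\partial_kU\big)+r(U),\qquad U|_{t=0}=U_0,\qquad x\in\R^d,\ d\ge2 .
\end{equation}
The unknown $U(x,t)\in\R^N$ is the perturbation of a constant equilibrium. The fluxes $f^j$, the viscosity matrices $B^{jk}$ and the relaxation term $r$ are smooth near $U=0$, and $r(0)=0$. Put
\[
A^j=(f^j)'(0),\qquad A(\xi)=\sum_j\xi_jA^j,\qquad B(\xi)=\sum_{j,k}\xi_j\xi_kB^{jk}(0),\qquad D=-r'(0).
\]
We make the two standard assumptions, possibly after a linear change of unknowns.
\begin{itemize}
\item[(H1)] $A(\xi)$, $B(\xi)$ and $D$ are symmetric, $B(\xi)\ge0$, $D\ge0$, $\ker D\neq\{0\}$, and $r$ takes its values in the range of $D$.
\item[(H2)] For $\xi\ne0$, no eigenvector of $A(\xi)$ lies in $\ker B(\xi)\cap\ker D$.
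\end{itemize}
The second one is the Shizuta-Kawashima condition \cite{SK}. Either $B$ or $r$ may vanish.

A first example is the two-phase model derived by Choi \cite{Choi},
\begin{equation}\label{two}
\left\{\begin{array}{l}
\rho_t+\dv(\rho u)=0,\qquad (\rho u)_t+\dv(\rho u\otimes u)+\nabla\rho=\rho(v-u),\\
n_t+\dv(nv)=0,\qquad (nv)_t+\dv(nv\otimes v)+\nabla P(n)=\mathcal Lv+\rho(u-v),
\end{array}\right.
\end{equation}
where $P'>0$ and $\mathcal L=\nu_1\Delta+\nu_2\nabla\dv$ with $\nu_1>0$, $\nu_2\ge0$. It satisfies (H1)-(H2) in the unknowns $\big(\rho-\bar\rho,\ \rho u,\ \sqrt{\alpha P'(\bar n)}(n-\bar n),\ \sqrt\alpha\,nv\big)$, where $\alpha=\bar\rho/\bar n$. A second example is compressible magnetohydrodynamics (MHD) near a state $(\bar\rho,0,\bar H)$. Since $\dv H=0$, it can be written as
\begin{equation}\label{mhd}
\left\{\begin{array}{l}
\rho_t+\dv(\rho u)=0,\qquad H_t+\sum_j\partial_j(u_jH-H_ju)=\nu_3\Delta H,\quad \nu_3>0,\\[1mm]
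(\rho u)_t+\dv(\rho u\otimes u)+\nabla\big(P(\rho)+\frac12|H|^2\big)-\sum_j\partial_j\big(H_j(H-\bar H)\big)=\mathcal Lu .
\end{array}\right.
\end{equation}
Here (H1)-(H2) hold in the unknowns $\big(\sqrt{P'(\bar\rho)}(\rho-\bar\rho),\ \rho u,\ \sqrt{\bar\rho}(H-\bar H)\big)$.

Global existence and $L^p$-decay with $p\ge2$ are well understood for general systems with an entropy; see Kawashima \cite{K}, Bianchini, Hanouzet and Natalini \cite{BHN}, and Zeng \cite{Z1,Z2}. These results do not tell where the solution is located. In one dimension this question was answered for general hyperbolic-parabolic conservation laws by Liu and Zeng \cite{LZ}.

In several dimensions the pointwise theory has been built one model at a time. For the compressible Navier-Stokes equations, the linear problem was solved by Hoff and Zumbrun \cite{HZ1,HZ2}, and the nonlinear problem in odd dimensions by Liu and Wang \cite{LW}; see also Liu and Noh \cite{LN}. The solution consists of a diffusion wave at $x=0$ and a Huygens' wave at $|x|=ct$, and it is much smaller in between. This is the generalized Huygens' principle. Wu and Zhou \cite{WZ} obtained it for \eqref{two} in $\R^3$, using a cancellation in the Green's function to handle the drag force. More recent results include the Boltzmann equation \cite{LWW} and a non-conservative two-fluid model with two sound speeds \cite{WuZh}. All these works rely on rotation invariance, which gives expansions of the eigenvalues in $|\xi|$ and reduces the nonlinear problem to convolutions of spherical waves. Neither tool is available for \eqref{mhd} with $\bar H\neq0$, where the eigenvalues cross and the fronts have cusps.

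Our goal is a principle which holds for the whole class \eqref{sys}. Let $\Pi$ be the orthogonal projection onto $\mathcal N=\ker D$, and set
\[
a^j=\Pi A^j|_{\mathcal N},\qquad a(\xi)=\sum_j\xi_ja^j,\qquad M=\int_{\R^d}\Pi U_0\,dx,\qquad E=\mathcal F^{-1}\big(e^{-ia(\xi)}\big).
\]
Thus $M$ is the vector of conserved quantities, and $t^{-d}E(x/t)$ is the fundamental solution of the inviscid equilibrium system $w_t+\sum a^j\partial_jw=0$. For $\xi\ne0$ and $\mu\in\R$ define
\begin{equation}\label{front}
\begin{gathered}
W_{\xi,\mu}=\conv\big\{(a^1q\cdot q,\dots,a^dq\cdot q):\ q\in\mathcal N,\ |q|=1,\ a(\xi)q=\mu q\big\},\\
W_\xi=\bigcup_\mu W_{\xi,\mu},\qquad W=\bigcup_{\xi\ne0}W_\xi .
\end{gathered}
\end{equation}
For an eigenvalue $\mu(\xi)$ of locally constant multiplicity, $W_{\xi,\mu}$ consists of the group velocity $\nabla\mu(\xi)$. The set $W$ is the wave front surface of Atiyah, Bott and G{\aa}rding \cite{ABG}, written for a symmetric system. It is compact and has dimension at most $d-1$. The distribution $E$ is smooth outside $W$ and vanishes outside $\conv W$.

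The main result is the following.

\begin{theorem}\label{main}
Let $d\ge2$ and assume (H1)-(H2). There are an integer $k_0=k_0(d)$ and $\eps_0>0$ with the following property. Let $U\in C([0,\infty);H^{k_0})$ be a solution of \eqref{sys} with
\begin{equation}\label{small}
\eps:=\sup_{t\ge0}\|U(t)\|_{H^{k_0}}+\|\jp x^{k_0}U_0\|_{L^2}\le\eps_0 .
\end{equation}
Then for every $\delta>0$,
\begin{equation}\label{bound}
|U(x,t)|\le C_\delta\,\eps\,(1+t+|x|)^{-d}\qquad\text{if }\ \dist(x,tW)\ge\delta t,
\end{equation}
and
\begin{equation}\label{limit}
\lim_{t\to\infty}\ \sup_{\dist(y,W)\ge\delta}\big|t^dU(ty,t)-E(y)M\big|=0 .
\end{equation}
\end{theorem}

In particular, the rate $t^{-d}$ is exact wherever $E(y)M\ne0$, and the leading term depends neither on the viscosity nor on the nonlinearity. In every region outside $W$ where $E$ vanishes (a lacuna), the nonlinear solution is $o(t^{-d})$. The second result controls the total size of the waves on the front.

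\begin{theorem}\label{Lp}
Under the assumptions of Theorem \ref{main},
\[
\|U(t)\|_{L^p}\le C\eps(1+t)^{-\frac{3d-1}4+\frac{2d-1}{2p}},\qquad 1\le p\le2 .
\]
\end{theorem}

These are the rates found in \cite{HZ1} for the Navier-Stokes equations, namely those of a spherical wave of thickness $\sqrt t$. For $d=3$ the rate is $(1+t)^{-(2-\frac5{2p})}$, as in \cite{WZ} for $p>1$. So crossings of eigenvalues and cusps never make the $L^p$-decay worse. We know of no earlier result of either kind for general systems, or for \eqref{mhd} with $\bar H\ne0$.

\begin{remark}
The first part of \eqref{small} is supplied by the classical existence theory. For \eqref{two} and \eqref{mhd} in $\R^3$ and $k\ge4$, data which are small in $H^k\cap L^1$ give a global solution with $\sup_t\|U(t)\|_{H^k}\le C\|U_0\|_{H^k\cap L^1}$; see \cite{Choi,WZZ} and \cite{K}. For general systems with an entropy, in all dimensions, see \cite{Z1}. In these cases both theorems hold for all data with $\|U_0\|_{H^{k_0}}+\|\jp x^{k_0}U_0\|_{L^2}$ small.
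\end{remark}

\begin{remark}
For \eqref{two}, $W=\{0\}\cup\{|y|=c\}$ with $c^2=\frac{\bar nP'(\bar n)+\bar\rho}{\bar n+\bar\rho}$. For \eqref{mhd} with $\bar H\ne0$ and distinct sound and Alfv\'en speeds, $W$ consists of the fast front, the two cusped slow fronts, and the segment joining the Alfv\'en points $\pm\bar H/\sqrt{\bar\rho}$. Theorem \ref{main} does not describe the profile at distance $o(t)$ from $tW$, which depends on the local geometry of $W$. There the results of \cite{LW,LN,WZ} are more precise for their models. They also need less regularity; we do not optimize $k_0$.
\end{remark}

\begin{remark}
The set $W$ cannot be replaced by the singular support of $E$. Consider
\[
u_t+\partial_1u=\Delta u,\qquad v_t+\partial_2(u^2)=\Delta v .
\]
Here $E$ is supported at the two points $0$ and $e_1$, while $W$ is the segment joining them, because of the convex hull in \eqref{front}. With the heat kernel $\mathcal H$, a solution is given by
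\[
u=\eps\mathcal H(x-te_1,1+t),\qquad v=-\eps^2\int_0^t\big(8\pi(1+s)\big)^{-\frac d2}\,\partial_2\mathcal H\Big(x-se_1,\,t+\frac{1-s}2\Big)ds .
\]
At $x=\theta te_1+\sqrt t\,e_2$, $0<\theta<1$, the integrand has one sign, and it has size $t^{-d-\frac12}$ for $|s-\theta t|\le\sqrt t$. Hence $v\ge c\eps^2t^{-d}$ for large $t$. So the convergence in \eqref{limit} is not uniform near any interior point of the segment, although $E=0$ there.
\end{remark}

We now explain the main steps and difficulties. We never diagonalize the symbol. The condition $y\notin W$ gives, near each frequency, a direction in which all relevant waves move away from an observer with velocity $y$. Shifting $\xi$ into the complex domain in that direction, as in \cite{ABG}, yields the linear estimates.

The real difficulty is the nonlinear coupling. The quadratic terms produced at times comparable with $t$ are spread over the whole front, and the $L^1$-$L^\infty$ estimate bounds their contribution only by about $t^{-d+\frac12}$. We gain the missing half power by integrating the Green's function along lines of velocity $y$. The required bound is a limiting absorption estimate in the spirit of Agmon \cite{Ag}. Regularity under the scaling field $S=t\partial_t+x\cdot\nabla$, as in Klainerman's method \cite{Kl}, converts these line averages into point values, and this gives \eqref{bound}. For \eqref{limit} we show that the observer receives a contribution of order $t^{-d}$ only from sources on finitely many rays, and that these rays carry a vanishing fraction of the energy. Finally, the proof of Theorem \ref{Lp} uses o-minimality to bound the number of oscillations of an integral, an idea taken from Basu, Guo, Zhang and Zorin-Kranich \cite{BGZZ}.

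\medskip
\textbf{Notation.} We write $\jp x=(1+|x|^2)^{1/2}$, and $(\cdot,\cdot)$ is the Hermitian product. For a matrix, $\re X=\frac12(X+X^*)$. The ball of radius $R$ about the origin is $B_R$. Convolution in $x$ is denoted by $*$, and $(F\star Q)(t)=\int_0^tF(t-s)*Q(s)\,ds$. Positive constants $C$ and $c$ may change from line to line.

Section 2 contains the spectral analysis and the geometry of $W$. Section 3 gives the estimates of the Green's function, and Section 4 proves Theorems \ref{main} and \ref{Lp}. Two lemmas of Fourier analysis are proved in the appendix.

\section{Green's function}

\subsection{Linearization and reformulation}

Let $L(\xi)=D+iA(\xi)+B(\xi)$. Then \eqref{sys} reads
\begin{equation}\label{eq}
U_t+L(-i\nabla)U=Q_0+\sum_{j=1}^d\partial_jQ_j,
\end{equation}
where
\[
Q_0=r(U)+DU,\qquad Q_j=-\big(f^j(U)-f^j(0)-A^jU\big)+\sum_k\big(B^{jk}(U)-B^{jk}(0)\big)\partial_kU .
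\]
The vector $Q=(Q_0,\dots,Q_d)$ is a smooth function of $(U,\nabla U)$, and
\begin{equation}\label{Qsize}
\Pi Q_0=0,\qquad |Q|\le C|U|\,(|U|+|\nabla U|).
\end{equation}
Define the Green's function by $\hat G=e^{-tL(\xi)}$, and put $\mathbb K=(G(I-\Pi),\partial_1G,\dots,\partial_dG)$. Duhamel's formula is
\begin{equation}\label{duh}
U=G*U_0+\mathbb K\star Q .
\end{equation}
Differentiating a dilation of the variables, we obtain the rules
\begin{equation}\label{leib}
S(F*U_0)=SF*U_0+F*(x\cdot\nabla+d)U_0,\qquad S(F\star Q)=SF\star Q+F\star(S+d+1)Q .
\end{equation}

\subsection{Spectral analysis}

The first lemma says that $S$ costs nothing in the usual Fourier estimates. The factor $|\xi|$ for $G(I-\Pi)$ is the general form of the cancellation used in \cite{WZ}; see also \cite{BHN}.

\begin{lemma}\label{fourier}
For every $j\ge0$,
\[
|\widehat{S^jG}|\le C\big(e^{-c|\xi|^2\jp t}+e^{-ct}\big),\qquad |\widehat{S^j\mathbb K}|\le C\big(|\xi|e^{-c|\xi|^2\jp t}+\jp\xi e^{-ct}\big).
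\]
Moreover $|e^{-tL(\xi)}|\le Ce^{-c|\xi|^2t}$ for $|\xi|\le1$.
\end{lemma}

\begin{proof}
For complex $\theta$ with $|\theta-1|\le\frac12$, let $L^\theta=\theta D+iA(\xi)+\theta^{-1}B(\xi)$. Write $\omega=\xi/|\xi|$ and $\varrho=|\xi|^2/\jp\xi^2$. By \cite{SK}, (H2) gives bounded real skew-symmetric matrices $\mathcal K(\omega)$ with $\re(\mathcal K(\omega)A(\omega))+B(\omega)+D\ge c$. Let $V'=-L^\theta V$ and $\mathcal E=|V|^2-\alpha|\xi|\jp\xi^{-2}(i\mathcal KV,V)$. Since $\re\theta$ and $\re\theta^{-1}$ are at least $\frac12$,
\[
\mathcal E'\le-\big((D+B(\xi))V,V\big)-2\alpha\varrho\big[c|V|^2-((D+B(\omega))V,V)\big]+C\alpha\sqrt\varrho\,|V|\big(|DV|+|\xi||B(\omega)V|\big).
\]
For small $\alpha>0$ the right side is at most $-c'\varrho\,\mathcal E$. Hence $|e^{-tL^\theta}|\le Ce^{-c\varrho t}$.

For $|\xi|\le1$, the component $V_1=(I-\Pi)V$ satisfies $V_1'+\theta DV_1=O(|\xi||V|)$. Therefore
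\[
|(I-\Pi)e^{-tL^\theta}|\le C\big(e^{-ct}+|\xi|e^{-c|\xi|^2t}\big).
\]
As $L^\theta$ equals its transpose, the same bound holds for $e^{-tL^\theta}(I-\Pi)$. For real $\theta$ we have $e^{-tL^\theta}=\hat G(\xi/\theta,\theta t)$, so $\widehat{S^jG}=(\theta\partial_\theta-d)^je^{-tL^\theta}|_{\theta=1}$. Cauchy's estimates in $\theta$ and the relation $S\nabla=\nabla(S-1)$ finish the proof.
\end{proof}

\textbf{\textit{Low frequency part.}} For small $\xi$, let $\mathbb P(\xi)$ be the total spectral projection of $L(\xi)$ for the eigenvalues near $0$. It is analytic and $\mathbb P(0)=\Pi$. For real $\xi$,
\[
J(\xi)=\mathbb P(\xi)\big(\Pi\mathbb P(\xi)^*\mathbb P(\xi)|_{\mathcal N}\big)^{-1/2}
\]
is an isometry from the complexification of $\mathcal N$ onto the range of $\mathbb P(\xi)$. The matrix $\tilde L=J^*LJ$ is real analytic, so it extends holomorphically near $0$. For real $\xi$ we have $\re\tilde L\ge0$, $LJ=J\tilde L$, and
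\begin{equation}\label{red}
e^{-tL}\mathbb P=Je^{-t\tilde L}J^*\mathbb P,\qquad \mathbb P(\xi)(I-\Pi)=O(|\xi|).
\end{equation}
Since $DJ(0)=0$, we have $J^*DJ=O(|\xi|^2)$ and so $\tilde L(\xi)=ia(\xi)+O(|\xi|^2)$. Together with Lemma \ref{fourier}, this proves the next statement, in which $\mathcal A=\{\xi\in\R^d:\frac14<|\xi|<4\}$.

\begin{lemma}\label{reduced}
There are $\lambda_0,c_0>0$ such that for $0<\lambda\le\lambda_0$,
\[
L_\lambda(\xi):=\lambda^{-1}\tilde L(\lambda\xi)=ia(\xi)+\lambda b(\xi,\lambda),
\]
where $b$ is holomorphic near $\{|\xi|\le8,\ |\lambda|\le\lambda_0\}\subset\mathbb C^{d+1}$ and $\re b\ge0$ for real $\xi$. Moreover $|e^{-tL_\lambda(\xi)}|\le Ce^{-2c_0\lambda t}$ for $\xi\in\mathcal A$ and $t\ge0$.
\end{lemma}

\subsection{The wave front}

Call $y'$ a \emph{transport velocity} if $\det(a(\xi)-y'\cdot\xi)$ vanishes identically. Given $y_0\notin W$, put $p(\xi)=\det(a(\xi)-y_0\cdot\xi)$. Call a unit vector $e$ \emph{exceptional} for $y_0$ if $p$ vanishes on the hyperplane $e^\perp$ and the ray $y_0+\R_+e$ contains no transport velocity. Let $\mathcal X(y_0)$ be the union of $\{y_0\}$ and these rays.

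\begin{lemma}\label{geom}
{\rm(i)} The sets $Z=\{(\xi,y):|\xi|=1,\ y\in W_\xi\}$ and $W$ are compact and semialgebraic, and $\dim W\le d-1$.

{\rm(ii)} A transport velocity $y'$ belongs to $W_{\xi,y'\cdot\xi}$ for every $\xi\ne0$.

{\rm(iii)} If $y_0\notin W$, then $\mathcal X(y_0)$ is closed, and $\Xi=\{\xi\in\mathbb S^{d-1}:W_\xi\cap\mathcal X(y_0)\ne\emptyset\}$ is a compact set of measure zero.
\end{lemma}

\begin{proof}
Note first that $y\cdot\xi=\mu$ for $y\in W_{\xi,\mu}$. Suppose that $\dim\ker(a(\xi)-\mu)$ is constant along a smooth curve $(\xi,\mu)$. Every eigenvector then extends smoothly along the curve. Differentiating $(a(\xi)-\mu)q=0$ and multiplying by $q$ gives
\begin{equation}\label{hf}
y\cdot\dot\xi=\dot\mu\qquad\text{for all }y\in W_{\xi,\mu}.
\end{equation}

(i) The first assertion follows from the theorems of Carath\'eodory and Tarski-Seidenberg. Decompose $Z$ into finitely many smooth manifolds on which $\dim\ker(a(\xi)-y\cdot\xi)$ is constant. Along any curve in one of them, \eqref{hf} with $\mu=y\cdot\xi$ gives $\xi\cdot\dot y=0$. So the map $(\xi,y)\mapsto y$ has rank less than $d$, and $\dim W\le d-1$ by Sard's theorem.

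(ii) On the dense open set where $\dim\ker(a(\xi)-y'\cdot\xi)$ is minimal, \eqref{hf} gives $W_{\xi,y'\cdot\xi}=\{y'\}$. The claim follows because $Z$ is closed.

(iii) By (ii), $p\not\equiv0$. So $p$ has finitely many linear factors, and there are finitely many exceptional rays. Thus $\mathcal X(y_0)$ is closed, and $\Xi$ is compact and semialgebraic. If $\Xi$ had positive measure, the cone over it would contain a ball. On a smaller ball all eigenvalues are analytic with constant multiplicities, and by \eqref{hf} the set $W_\xi$ consists of their gradients. On a still smaller ball, one eigenvalue $\mu$ has its gradient on one exceptional ray: $\nabla\mu=y_0+\vartheta(\xi)e$. By homogeneity $\sum_i\xi_i\nabla\partial_i\mu=0$, that is, $(\xi\cdot e)\nabla\vartheta=0$. Hence $\nabla\mu$ is a constant $y'$ and $\mu=y'\cdot\xi$. So $y'$ is a transport velocity on an exceptional ray, which is impossible.
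\end{proof}

\section{Pointwise space-time behavior of Green's function}

\subsection{Representation in Fourier space}

Let $\chi_0$ be a smooth cutoff, equal to $1$ on $B_1$ and supported in $B_2$. Put $\chi(\xi)=\chi_0(\xi/\lambda_0)$ and $\varphi(\xi)=\chi_0(\xi)-\chi_0(2\xi)$. Define
\[
\hat G^l=\chi\mathbb P\hat G,\qquad \hat K=\chi\mathbb P\hat{\mathbb K},\qquad \hat G_\lambda=\varphi(\xi/\lambda)\mathbb P\hat G,\qquad \hat K_\lambda=\varphi(\xi/\lambda)\mathbb P\hat{\mathbb K}.
\]
Then $G^l=\sum G_\lambda$ and $K=\sum K_\lambda$, with sums over $\lambda=2^{-j}\lambda_0$, $j\ge0$. For a scalar $\phi\in C_c^\infty(\mathcal A)$ set
\[
g_\lambda(x,t)=\int e^{ix\cdot\xi}\phi(\xi)e^{-tL_\lambda(\xi)}d\xi .
\]
All estimates of $g_\lambda$ below are uniform for $0<\lambda\le\lambda_0$ and for $\phi$ in a bounded subset of $C_c^\infty(\mathcal A)$. By \eqref{red}, the entries of $\nabla^kG_\lambda$ and of $K_\lambda$ are finite sums of entries of
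\begin{equation}\label{scale}
\lambda^{d+k}g_\lambda(\lambda x,\lambda t)\qquad\text{and}\qquad\lambda^{d+1}g_\lambda(\lambda x,\lambda t),
\end{equation}
respectively, with $\phi$ in such a bounded set.

For $y\in\R^d$ and $\tau\in\R$ let
\[
\Lambda(\xi)=i\tau-iy\cdot\xi+L_\lambda(\xi).
\]
By Lemma \ref{reduced}, $\re\Lambda\ge0$ and $|\Lambda^{-1}|\le C/\lambda$ on $\mathcal A$, and
\begin{equation}\label{lap}
\int_0^\infty e^{-i\tau t}\,t^kg_\lambda(ty+z,t)\,dt=k!\int e^{iz\cdot\xi}\phi(\xi)\Lambda(\xi)^{-k-1}d\xi .
\end{equation}

\begin{lemma}\label{res}
Let $\xi_0\in\mathcal A$, $\tau_0\in\R$, $y_0\in\R^d$ and $\mu_0=y_0\cdot\xi_0-\tau_0$. Let $v$ be a unit vector with
\begin{equation}\label{sep}
v\cdot(y'-y_0)>0\qquad\text{for all }y'\in W_{\xi_0,\mu_0}.
\end{equation}
Then there is $\eta>0$ such that the following holds when $|\tau-\tau_0|+|y-y_0|+\lambda\le\eta$.

{\rm(i)} $|\Lambda(\xi-i\sigma v)^{-1}|\le C/\sigma$ for real $\xi$ with $|\xi-\xi_0|\le\eta$ and for $0<\sigma\le\eta$.

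{\rm(ii)} If $\supp\phi\subset\xi_0+B_\eta$, then for all $\zeta\in\R$ and $\xi'\perp v$,
\[
\Big|\int_\R e^{i\zeta\sigma}(\phi\Lambda^{-1})(\xi_0+\xi'+\sigma v)\,d\sigma\Big|\le C .
\]
\end{lemma}

Since $W_{\xi_0,\mu_0}$ is compact and convex, a vector $v$ with \eqref{sep} exists whenever $y_0\notin W_{\xi_0}$.

\begin{proof}
Put $h_0=a(\xi_0)-\mu_0$ and $h_1=a(v)-y_0\cdot v$. Condition \eqref{sep} says that $h_1$ is positive definite on $\ker h_0$. Hence
\begin{equation}\label{pos}
(h_1q,q)\ge c|q|^2-C|h_0q|^2\qquad\text{for all }q .
\end{equation}

(i) We have $\Lambda(\xi-i\sigma v)=\Lambda(\xi)+\sigma h_1+O(\eta\sigma)$, and also $\Lambda(\xi-i\sigma v)=ih_0+O(\eta)$. Let $q'=\Lambda(\xi-i\sigma v)q$. For small $\eta$, the inequality $\re\Lambda(\xi)\ge0$ and \eqref{pos} give
\[
|q'||q|\ge\re(q',q)\ge\sigma\big(\tfrac c2|q|^2-C|q'|^2\big).
\]
Thus $|q|\le C|q'|/\sigma$.

(ii) We may assume $|\xi'|\le\eta$. Let $u(\zeta)$ be the integral in (ii) applied to a fixed unit vector, and let $F(\zeta)$ be the same expression without $\Lambda^{-1}$. Both are Schwartz functions, and $\|F\|_{L^1\cap L^\infty}\le C_\phi$. They satisfy
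\begin{equation}\label{ode}
\tilde h_1u'+i\tilde h_0u+\lambda\,\beta*u=F .
\end{equation}
Here $\tilde h_j=h_j+O(\eta)$ are constant symmetric matrices, and $\hat\beta(\sigma)=\psi(\sigma)b(\xi_0+\xi'+\sigma v,\lambda)$ with a fixed cutoff $\psi\ge0$, supported in $[-1,1]$ and equal to $1$ near $0$. So $\re\hat\beta\ge0$ and $\|\jp\zeta\beta\|_{L^1}\le C$. Bernstein's inequality gives $\|u'\|_\infty\le C\eta\|u\|_\infty$, and then \eqref{ode} gives
\[
\|h_0u\|_\infty\le\|F\|_\infty+C\eta\|u\|_\infty .
\]
Fix $\zeta_0$ and write $u=u_-+u_+$ with $u_-=u\mathbf 1_{\zeta<\zeta_0}$. By Plancherel's theorem $\re\int(\beta*u_-,u_-)\ge0$, while $|\int(\beta*u_+,u_-)|\le\|\zeta\beta\|_{L^1}\|u\|_\infty^2$. Testing \eqref{ode} with $u_-$ therefore yields
\[
\tfrac12\big(\tilde h_1u(\zeta_0),u(\zeta_0)\big)\le\|F\|_{L^1}\|u\|_\infty+C\lambda\|u\|_\infty^2 .
\]
With \eqref{pos} we obtain $c\|u\|_\infty^2\le C\eta\|u\|_\infty^2+C_\phi(1+\|u\|_\infty)$, where $c$ and $C$ do not depend on $\eta$. Taking $\eta$ small proves (ii).
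\end{proof}

\subsection{Pointwise space-time estimate of Green's matrix}

We begin with the decay along rays and the bound for line integrals.

\begin{lemma}\label{ray}
Let $Y\subset\R^d$ and $\Omega\subset\mathcal A$ be compact, $y\in Y$, and $\supp\phi\subset\Omega$.

{\rm(i)} If $Y\cap W_\xi=\emptyset$ for all $\xi\in\Omega$, then $|g_\lambda(ty,t)|\le C_k\jp t^{-k}$ for every $k$.

{\rm(ii)} If $Y\cap W=\emptyset$, then for all $j\ge0$, $\tau\in\R$ and $z\in\R^d$,
\[
\Big|\int_0^\infty e^{-i\tau t}(S^jg_\lambda)(ty+z,t)\,dt\Big|\le C_j .
\]
\end{lemma}

\begin{proof}
Choose $\tau_*$ so that $|\Lambda^{-1}|\le2/|\tau|$ for $|\tau|\ge\tau_*$. Cover $\Omega\times[-\tau_*,\tau_*]\times Y$ by finitely many neighborhoods from Lemma \ref{res}. After a fine partition of unity in $\xi$, that lemma applies to each piece of $\phi$ whenever $|\tau|\le\tau_*$ and $\lambda\le\lambda_1$, for some $\lambda_1>0$. For all other $(\tau,\lambda)$ we have $|\Lambda^{-1}|\le C\jp\tau^{-1}$.

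By Lemma \ref{res}(i) and Lemma \ref{shift}, $|\int\phi\Lambda^{-k-1}d\xi|\le C_k\jp\tau^{-k-1}$. For $k\ge1$, Fourier inversion in \eqref{lap} gives (i). Lemma \ref{res}(ii), integrated in $\xi'$, gives (ii) for $j=0$.

For $j\ge1$ we need one more bound. Let $0\le\phi_1\in C_c^\infty(\mathcal A)$ equal $1$ on $\Omega$. From $\re\Lambda\ge0$ we get $\lambda|(\Lambda+\lambda)^{-1}|^2\le\re\operatorname{tr}(\Lambda+\lambda)^{-1}$. Also $\Lambda^{-1}=(I+\lambda\Lambda^{-1})(\Lambda+\lambda)^{-1}$, and the first factor is bounded. Hence, by (i) for $\phi_1$,
\begin{equation}\label{L2res}
\lambda\int_\Omega|\Lambda^{-1}|^2d\xi\le C\Big|\int\phi_1(\Lambda+\lambda)^{-1}d\xi\Big|\le C\int_0^\infty e^{-\lambda t}\jp t^{-2}dt\le C .
\end{equation}
Let $\mathcal R=\tau\partial_\tau+\xi\cdot\nabla_\xi$. The field $S$ commutes with linear changes of $(x,t)$ and with multiplication by $\mathbf 1_{t>0}$. So the integral in (ii) equals
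\[
\int e^{iz\cdot\xi}(-\mathcal R-d-1)^j(\phi\Lambda^{-1})\,d\xi .
\]
Since $\mathcal R\Lambda=\Lambda+\lambda(\mathcal R-1)b$ and $\lambda|\Lambda^{-1}|\le C$, induction gives $\mathcal R^k\Lambda^{-1}=(-1)^k\Lambda^{-1}+O(\lambda|\Lambda^{-1}|^2)$. The claim now follows from the case $j=0$ and \eqref{L2res}.
\end{proof}

The line integrals need not decay as $|z|\to\infty$. The next lemma shows that they do when the source lies in a direction which is not exceptional.

\begin{lemma}\label{dark}
Let $y_0\notin W$, and let $e$ be a unit vector which is not exceptional for $y_0$. Then
\[
\int e^{iz\cdot\xi}\phi\,\Lambda^{-1}d\xi\to0\qquad\text{as }\ (y,\tau,\lambda)\to(y_0,0,0),\quad|z|\to\infty,\quad \frac z{|z|}\to-e .
\]
\end{lemma}

\begin{proof}
If the ray $y_0+\R_+e$ contains a transport velocity, let $\Sigma=\emptyset$. Otherwise let $\Sigma=\{\xi\in e^\perp:p(\xi)=0\}$. As $e$ is not exceptional, $\Sigma$ is a closed set of zero $(d-1)$-dimensional measure.

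We claim that for $\xi_0\in\mathcal A\setminus\Sigma$ and $\tau_0=0$, the vector $v$ in \eqref{sep} can be chosen with $v\cdot e>0$. There are three cases.
\begin{itemize}
\item If $e\cdot\xi_0\ne0$, add a suitable multiple of $\xi_0$ to $v$ and normalize. This preserves \eqref{sep}, because $\xi_0\cdot(y'-y_0)=0$ on $W_{\xi_0,\mu_0}$.
\item If $e\cdot\xi_0=0$ and the ray contains a transport velocity $y'$, then $y'\cdot\xi_0=\mu_0$. So $y'\in W_{\xi_0,\mu_0}$ by Lemma \ref{geom}(ii), and \eqref{sep} itself gives $v\cdot e>0$.
\item In the remaining case $p(\xi_0)\ne0$. Then $W_{\xi_0,\mu_0}$ is empty, and we take $v=e$.
\end{itemize}
For such $v$ we eventually have $|e^{iz\cdot(\xi-i\sigma v)}|\le e^{-c\sigma|z|}\le C/(\sigma|z|)$. If $\phi$ is supported in a fixed compact set disjoint from $\Sigma$, then a partition of unity, Lemma \ref{res}(i) and Lemma \ref{shift} show that the integral is $O(1/|z|)$.

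In general we may assume that $\phi$ is supported in a ball $\xi_0+B_\eta$ as in Lemma \ref{res}. Write $\xi=\xi_0+\xi'+\sigma v$. The values of $\xi'$ taken on the part of $\Sigma$ in the closed ball form a compact null set in $v^\perp$. Given $\kappa>0$, choose a smooth $\psi(\xi')$ which equals $1$ near this set and has $\|\psi\|_{L^1}\le\kappa$. By Lemma \ref{res}(ii), $\psi\phi$ contributes at most $C\kappa$. The contribution of $(1-\psi)\phi$ tends to $0$ by the previous paragraph.
\end{proof}

The following estimate is needed only for Theorem \ref{Lp}.

\begin{lemma}\label{L1}
We have $\|g_\lambda(T)\|_{L^1}\le C\jp T^{\frac{d-1}2}e^{-c_0\lambda T}$ for $T\ge0$.
\end{lemma}

\begin{proof}
The case $T\le1$ is clear, so let $T\ge1$. For $v=-x/|x|$ and $0<\sigma\le1$ we have $\re L_\lambda(\xi-i\sigma v)\ge-C_1\sigma$. If $|x|\ge2C_1T$, the function $e^{ix\cdot\xi}e^{-TL_\lambda(\xi)}$ is thus bounded by $e^{-\sigma|x|/2}$ at $\xi-i\sigma v$. Lemma \ref{shift} gives $|g_\lambda(x,T)|\le C|x|^{-2d-2}$. Since also $|g_\lambda|\le Ce^{-2c_0\lambda T}$, this region contributes at most $Ce^{-c_0\lambda T}$.

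For the region $|x|\le2C_1T$, put $\gamma=T^{-1}-c_0\lambda$, $\kappa=T^{-1}+c_0\lambda$ and
\[
\mathcal G(\xi,\tau)=(i\tau+\gamma+L_\lambda(\xi))^{-1}.
\]
This is the Fourier transform in $t$ of $\mathbf 1_{t>0}e^{-\gamma t-tL_\lambda}$, which is $O(e^{-\kappa t})$ on $\mathcal A$. Hence $|\mathcal G|\le C/\kappa$ and $\int|\mathcal G|^2d\tau\le CT$. Moreover
\[
\mathcal R\mathcal G=-\mathcal G+\mathcal G\big(\gamma+\lambda(1-\mathcal R)b\big)\mathcal G,
\]
and the middle factor is $O(\kappa)$ with all its derivatives. So $|\mathcal R^j\mathcal G|\le C_j|\mathcal G|$ for all $j$.

Up to a constant, $\mathbf 1_{t>0}e^{-\gamma t}g_\lambda$ is the inverse space-time Fourier transform of $\phi\mathcal G$. Let $\psi\in C_c^\infty(\R)$ equal $1$ on a large interval. Integration by parts shows that $(1-\psi(\tau))\phi\mathcal G$ contributes $O(\jp x^{-d-1})$ for $t\ge1$. It remains to estimate $F=\mathcal F^{-1}(\psi\phi\mathcal G)$.

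Let $\Theta$ be a semialgebraic $C^2$ cutoff with compact support in $\mathcal A\times\R$, equal to $1$ on $\supp(\psi\phi)$. The entries of $\Theta\mathcal G$ and $\Theta\mathcal R\mathcal G$ are globally subanalytic in $(\xi,\tau,\lambda,T)$, because $b$ is analytic near a compact set. By Lemma \ref{tame} in dimension $d+1$, their inverse transforms have norm at most $CR^{d/2}T^{1/2}$ in $L^1(B_R)$. For $R\ge1$ this bound is stable under convolution with Schwartz functions. It therefore holds for $F$ and $SF$. Finally,
\[
|F(x,T)|\le\int_1^2(|F|+|SF|)(\theta x,\theta T)\,d\theta .
\]
Taking $R=CT$, we find $\|F(\cdot,T)\|_{L^1(|x|\le2C_1T)}\le CT^{-1}T^{\frac{d+1}2}$. Multiplying by $e^{\gamma T}=e^{1-c_0\lambda T}$ completes the proof.
\end{proof}

We now sum over $\lambda$.

\begin{theorem}\label{green}
{\rm(i)} Let $Y$ be compact and disjoint from $W$. For $y\in Y$, $t\ge1$ and $k\ge0$,
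\[
|\nabla^kG^l(ty,t)|\le Ct^{-d-k},\qquad|K(ty,t)|\le Ct^{-d-1}.
\]
Moreover $t^dG^l(ty,t)\to E(y)\Pi$ uniformly on $Y$ as $t\to\infty$.

{\rm(ii)} Let $y_0\notin W$, $R\ge|y_0|$ and $\kappa>0$. There is an open set $O\supset\mathcal X(y_0)\cap\overline{B_R}$ with
\[
\limsup_{t\to\infty}\,t^{d/4}\|G^l(t)\|_{L^2(tO)}\le\kappa .
\]

{\rm(iii)} $\|G^l(t)\|_{L^1}\le C\jp t^{\frac{d-1}4}$ and $\|K(t)\|_{L^1}\le C\jp t^{\frac{d-3}4}$.
\end{theorem}

\begin{proof}
(i) The bounds follow from \eqref{scale} and Lemma \ref{ray}(i), since $\sum_\lambda\lambda^{d+k}\jp{\lambda t}^{-d-k-1}\le Ct^{-d-k}$. The Fourier transform of $t^dG^l(t\,\cdot,t)$ is $\hat G^l(\xi/t,t)$. By \eqref{red} it converges boundedly and pointwise to $e^{-ia(\xi)}\Pi$. This gives convergence in distributions, and the bounds on derivatives make it locally uniform outside $W$.

(ii) By Lemma \ref{geom}(iii), there is a smooth function $\psi$ on $\R^d\setminus\{0\}$, homogeneous of degree zero and equal to $1$ near $\Xi$, with arbitrarily small norm in $L^2(\mathbb S^{d-1})$. Since $|\hat G^l|\le Ce^{-c|\xi|^2t}$, we can arrange $\|\psi(-i\nabla)G^l\|_{L^2}\le\kappa t^{-d/4}$. The union of the sets $W_\xi$ over unit vectors $\xi\in\supp(1-\psi)$ is compact and disjoint from $\mathcal X(y_0)$. Let $O$ be a bounded neighborhood of $\mathcal X(y_0)\cap\overline{B_R}$ whose closure avoids this union. As in (i), Lemma \ref{ray}(i) gives $|(1-\psi(-i\nabla))G^l|\le Ct^{-d}$ on $tO$. The norm of this part in $L^2(tO)$ is $O(t^{-d/2})$.

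(iii) For $K$, sum the bounds $\|K_\lambda\|_{L^1}\le C\lambda\jp{\lambda t}^{\frac{d-1}2}e^{-c_0\lambda^2t}$ given by Lemma \ref{L1}. For $G^l$, do the same over $\lambda t>1$. The remaining pieces add up to the symbol $\chi_0(\xi/\lambda')\mathbb Pe^{-tL}$ with $\lambda't\le1$. After rescaling by $\lambda'$ it is bounded in $C_c^\infty$, so its kernel is bounded in $L^1$.
\end{proof}

\section{Pointwise estimate for nonlinear problem}

Let $U$ be as in Theorem \ref{main}. An estimate stated for all orders of derivatives or weights is meant to hold for each given order, provided $k_0$ is large enough in terms of that order and $d$. Only finitely many orders, depending on $d$, are used.

\subsection{Decay with the scaling field}

\begin{lemma}\label{decay}
For all $j,k,m\ge0$ and $\delta>0$,
\begin{gather}
\|\nabla^kS^jU\|_{L^2}\le C\eps\jp t^{-\frac d4-\frac k2},\qquad\|\nabla^kS^jQ\|_{L^1\cap H^m}\le C\eps^2\jp t^{-\frac d2-\frac k2},\label{dec}\\
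|\nabla^kU(x,t)|\le C\eps(1+t+|x|)^{-m}\qquad\text{if }\ \dist(x,t\conv W)\ge\delta t .\label{ext}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{duh}, \eqref{leib} and Lemma \ref{fourier},
\begin{equation}\label{master}
\|\nabla^kS^jU(t)\|_{L^2}\le C\eps\jp t^{-\frac d4-\frac k2}+C\sum_{i\le j}\int_0^t\min_{0\le q\le k}\jp{t-s}^{-\frac d4-\frac{k-q+1}2}\|\nabla^qS^iQ(s)\|_{L^1\cap H^{k+1}}ds .
\end{equation}
The function $\nabla^qS^iQ$ and its derivatives are sums of products of a bounded coefficient and at least two factors $\nabla^{q_\nu}S^{i_\nu}U$, with $\sum q_\nu\ge q$ and $\sum i_\nu\le i$. We always estimate these products by the H\"older and Sobolev inequalities. In particular, the first estimate in \eqref{dec} implies the second.

\emph{Step 1: decay in $H^m$.} Let $X(t)=\sup_{s\le t}\jp s^{d/4}\|U(s)\|_{L^2}$. Interpolation with \eqref{small} gives $\|U(s)\|_{H^m}\le C(X+\eps)\jp s^{-3d/16}$ for $s\le t$ and all $m$. So $\|Q(s)\|_{L^1\cap H^m}\le C(X+\eps)^2\jp s^{-3d/8}$. As $d\ge2$,
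\[
\int_0^t\jp{t-s}^{-\frac d4-\frac12}\jp s^{-\frac{3d}8}ds\le C\jp t^{-\frac d4}.
\]
Thus \eqref{master} gives $\jp t^{d/4}\|U\|_{H^m}\le C_m(\eps+X^2)$. The case $m=0$ and continuity give $X\le C\eps$ if $\eps_0$ is small.

\emph{Step 2: the case $j=0$.} We show by induction on $k$ that $\|\nabla^mU\|_{L^2}\le C\eps\jp t^{-\frac d4-\frac12\min(m,k)}$ for all $m$. Step 1 is the case $k=0$. If the claim holds for $k$, then $\|\nabla^qQ\|_{L^1\cap H^m}\le C\eps^2\jp t^{-\frac d2-\frac q2}$ for $q\le k$ and all $m$. For $m\ge k+1$, apply \eqref{master} to $\nabla^mU$, with $q=0$ on $[0,t/2]$ and $q=k$ on $[t/2,t]$. The integral is at most
\[
C\eps^2\big(\jp t^{-\frac d4-\frac{m+1}2}\log(2+t)+\jp t^{-\frac d2-\frac k2}\big)\le C\eps^2\jp t^{-\frac d4-\frac{k+1}2}.
\]
This closes the induction. By the Gagliardo-Nirenberg inequality,
\begin{equation}\label{Linf}
\|\nabla^kU\|_{L^\infty}\le C\eps\jp t^{-\frac{d+k}2}.
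\end{equation}

\emph{Step 3: proof of \eqref{ext}.} Let $|\omega|=1$ and $\mu>\max_{y\in W}y\cdot\omega$. This maximum is the largest eigenvalue of $a(\omega)$. Hence
\[
U\cdot(A(\omega)-\mu)U\le-c|U|^2+C\,U\cdot DU .
\]
Let $w=w(x\cdot\omega-\mu t)$ with $w(\sigma)=\min(R,1+\kappa\sigma_+)^m$, so that $0\le w'\le m\kappa w$. Multiply \eqref{eq} by $w^2U$. The viscous term gives the quadratic form of $B$ at $wU$, which is nonnegative by Plancherel's theorem, minus $\int(w')^2U\cdot B(\omega)U$. Therefore
\[
\frac12\frac d{dt}\|wU\|_{L^2}^2\le\int\Big[ww'\,U\cdot(A(\omega)-\mu)U+C(w')^2|U|^2-w^2U\cdot DU+w^2U\cdot\Big(Q_0+\sum_j\partial_jQ_j\Big)\Big]dx .
\]
For small $\kappa$, the first three terms add up to at most $-\frac12w^2U\cdot DU$. Since $\Pi Q_0=0$, we have $U\cdot Q_0\le\frac12U\cdot DU+C|U|^4$. Also $|\partial_jQ_j|\le C|U|(|\nabla U|+|\nabla^2U|)+C|\nabla U|^2$. Integrating $\sum_j\partial_j(w^2|U|\,U\cdot\partial_jU)$ over $\R^d$ gives
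\[
\int w^2|U||\nabla U|^2dx\le C\int w^2|U|^2(|\nabla U|+|\nabla^2U|)\,dx .
\]
Altogether
\[
\frac d{dt}\|wU\|_{L^2}^2\le C\big(\|\nabla U\|_{W^{1,\infty}}+\|U\|_{L^\infty}^2\big)\|wU\|_{L^2}^2 .
\]
The coefficient is integrable in time by \eqref{Linf}. Letting $R\to\infty$, we get $\|(1+(x\cdot\omega-\mu t)_+)^mU\|_{L^2}\le C\eps$. Interpolation with \eqref{small} on unit balls yields
\[
|\nabla^kU(x,t)|\le C\eps\big(1+(x\cdot\omega-\mu t)_+\big)^{-m/2}.
\]
By compactness, there are finitely many pairs $(\omega,\mu)$ such that, at each point of the region in \eqref{ext}, one of them satisfies $x\cdot\omega-\mu t\ge c(t+|x|)$. This proves \eqref{ext}.

\emph{Step 4: the case $j\ge1$.} Assume \eqref{dec} for all smaller $j$. Express time derivatives by the equation, and use Step 2 for $|x|\le C\jp t$ and \eqref{ext} elsewhere. This gives
\begin{equation}\label{crude}
\|\nabla^kS^jU\|_{L^2}\le C\eps\jp t^{\gamma-\frac d4-\frac k2}\qquad\text{for all }k,
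\end{equation}
with $\gamma=j$. Suppose that \eqref{crude} holds with some $\gamma>0$. At most one factor in each product carries $S^j$, so $\|\nabla^qS^iQ\|_{L^1\cap H^m}\le C\eps^2\jp t^{\gamma-\frac d2-\frac q2}$ for $i\le j$. Use \eqref{master} with $q=0$ on $[0,t/2]$ and $q=k$ on $[t/2,t]$. The integral is at most $C\eps^2\jp t^{\gamma-\frac d4-\frac{k+1}2}\log(2+t)$. So \eqref{crude} holds with $\max(\gamma-\frac14,0)$ in place of $\gamma$. After $4j$ steps we reach $\gamma=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Choose $R_0$ with $W\subset B_{R_0-1}$. For $|x|\ge R_0t$, both assertions follow from \eqref{ext}. For $t\le1$ and $|x|\le R_0$, \eqref{bound} is trivial. So it suffices to consider points $(Ty,T)$ with $T\ge1$ and
\[
y\in Y:=\{|y|\le R_0,\ \dist(y,W)\ge\delta\}.
\]
Applying $(\chi\mathbb P)(-i\nabla)$ to \eqref{duh}, we write
\begin{equation}\label{split}
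U=G^lM+U^{in}+K\star Q+U^h,\qquad U^{in}=G^l*U_0-G^lM,\qquad U^h=U-(\chi\mathbb P)(-i\nabla)U .
\end{equation}

\textbf{Initial propagation.} By Theorem \ref{green}(i), $G^lM$ satisfies \eqref{bound} and \eqref{limit} on $Y$. Next,
\[
U^{in}(x,t)=G^l*(I-\Pi)U_0-\int_0^1\!\!\int(x'\cdot\nabla)G^l(x-\theta x',t)\,\Pi U_0(x')\,dx'd\theta .
\]
The kernels here are blocks of $K$, which is bounded. Split the integrals at $|x'|=cT$ with $c$ small. Using Theorem \ref{green}(i) inside and \eqref{small} outside, we get the first of the estimates
\begin{equation}\label{init}
|U^{in}(Ty,T)|\le C\eps T^{-d-1},\qquad\|U^{in}(t)\|_{L^p}\le C\eps\|K(t)\|_{L^p}.
\end{equation}
The second follows from Minkowski's inequality.

\medskip
\textbf{Damped part.} We have $U^h=(1-\chi)(-i\nabla)U+(\chi(I-\mathbb P))(-i\nabla)U$. The $L^p$-norm of the first term is at most $C\|\nabla^kU\|_{L^p}$. For large $k$ this is $O(\eps\jp t^{-d-1})$ for all $1\le p\le\infty$, by Lemma \ref{decay} and \eqref{Linf}. The symbol $\chi(I-\mathbb P)e^{-tL}$ is $O(e^{-ct})$ with all its derivatives. So the second term is bounded pointwise by
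\begin{equation}\label{damp}
Ce^{-ct}\jp x^{-d-1}*|U_0|+C\int_0^te^{-c(t-s)}\jp x^{-d-1}*|Q(s)|\,ds .
\end{equation}
Since $\|Q(s)\|_{L^\infty}\le C\eps^2\jp s^{-d}$ and $\|Q(s)\|_{L^1}\le C\eps^2\jp s^{-d/2}$, it follows that
\begin{equation}\label{Uh}
\|U^h\|_{L^\infty}\le C\eps\jp t^{-d},\qquad\|U^h\|_{L^1}\le C\eps\jp t^{-d/2}.
\end{equation}

\textbf{Nonlinear coupling.} Fix $\vartheta\in(0,\frac14)$ so small that $(Ty-x')/(T-s)$ stays in a compact set disjoint from $W$ when $y\in Y$, $0\le s\le2\vartheta T$ and $|x'|\le2\vartheta R_0T$. Let $\beta$ be a smooth function, equal to $0$ on $(-\infty,\vartheta]$ and to $1$ on $[2\vartheta,\infty)$. Put $Q^T(x,s)=\beta(s/T)Q(x,s)$.

For the early sources $Q-Q^T$, use Theorem \ref{green}(i) where $|x'|\le2\vartheta R_0T$, and \eqref{ext} elsewhere. This gives
\begin{equation}\label{early}
|K\star(Q-Q^T)|(Ty,T)\le CT^{-d-1}\Big(\eps^2+\int_0^T\|Q\|_{L^1}ds\Big)\le C\eps^2T^{-d-1}\log(2+T).
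\end{equation}

For the late sources, write $K\star Q^T=\sum_\lambda I_\lambda$ with
\[
I_\lambda=K_\lambda\star Q^T=K_\lambda\star Q_\lambda,\qquad Q_\lambda=\tilde\varphi(-i\nabla/\lambda)Q^T,
\]
where $\tilde\varphi\in C_c^\infty(\mathcal A)$ equals $1$ on $\supp\varphi$. Commuting $S$ with the two cutoffs produces cutoffs of the same kind. So \eqref{dec} and Bernstein's inequality give
\begin{equation}\label{Qlam}
\|S^iQ_\lambda(s)\|_{L^1}\le C\eps^2T^{-\frac d2}\jp{\lambda\sqrt T}^{-d-1},\qquad i\le3 .
\end{equation}

Let $w$ be a Lipschitz function supported in $[1,4]$. Then $\|\hat w\|_{L^1}\le C\|w\|_{H^1}$. For $K'=S^iK_\lambda$ and any source $Q'$, Fubini's theorem gives
\begin{equation}\label{avg}
\frac1T\int w\Big(\frac tT\Big)(K'\star Q')(ty,t)\,dt=\frac1T\int_0^{4T}\!\!\int\Gamma(sy-x',s)\,Q'(x',s)\,dx'ds,
\end{equation}
where
\begin{equation}\label{Gam}
\Gamma(z,s)=\frac1{2\pi}\int\hat w(\sigma)e^{i\sigma s/T}\int_0^\infty e^{i\sigma t/T}K'(ty+z,t)\,dt\,d\sigma .
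\end{equation}
By \eqref{scale}, the inner integral is $\lambda^d$ times a sum of integrals as in Lemma \ref{ray}(ii), with $\tau=-\sigma/(\lambda T)$ and with $\lambda z$ in place of $z$. Hence
\begin{equation}\label{Gbd}
|\Gamma|\le C\lambda^d\|\hat w\|_{L^1}.
\end{equation}

To pass from averages to point values, let $\psi$ be smooth, equal to $1$ on $[1,2]$ and to $0$ on $[4,\infty)$. For $T\le t_0\le2T$ and any $C^2$ function $h$,
\[
h(t_0)=\int_{t_0}^\infty(t-t_0)\big(\psi(t/T)h(t)\big)''dt=\sum_{i=0}^2\frac1T\int w_i\Big(\frac tT\Big)(t\partial_t)^ih(t)\,dt,
\]
where the $w_i$ are uniformly Lipschitz and supported in $[1,4]$. Take $h(t)=(S^jI_\lambda)(ty,t)$ with $j\le1$, so that $(t\partial_t)^ih=(S^{i+j}I_\lambda)(ty,t)$. Distribute $S^{i+j}$ by \eqref{leib}, and apply \eqref{Qlam}, \eqref{avg} and \eqref{Gbd}. We obtain
\begin{equation}\label{key}
|I_\lambda(ty,t)|+|SI_\lambda(ty,t)|\le C\eps^2\,T^{-d}\,\frac{(\lambda\sqrt T)^d}{\jp{\lambda\sqrt T}^{d+1}},\qquad T\le t\le2T,\quad y\in Y .
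\end{equation}
The sum over dyadic $\lambda$ is at most $C\eps^2T^{-d}$. Together with \eqref{split}, \eqref{init}, \eqref{Uh} and \eqref{early}, this proves \eqref{bound}.

\medskip
\textbf{The limit.} It remains to show that $U^h$ and $\sum_\lambda I_\lambda$ are $o(T^{-d})$ at $(Ty,T)$, uniformly for $y\in Y$.

Apply \eqref{bound} with $\delta/2$, together with \eqref{Qsize} and \eqref{Linf}. This gives $|Q|\le CT^{-3d/2}$ within distance $cT$ of $(Ty,T)$. Inserting this in \eqref{damp}, and using the $L^\infty$-bound of $Q$ elsewhere, we get $U^h(Ty,T)=O(T^{-d-1})$.

For the sum, by compactness we may let $T\to\infty$ and $y\to y_0\in Y$. In view of \eqref{key}, it suffices to prove $T^dI_\lambda(Ty,T)\to0$ when $\lambda\sqrt T$ stays in a compact subset of $(0,\infty)$. Take a smooth $w\ge0$ with integral $1$, supported in $[1,1+\kappa']$, $\kappa'\le1$. By the bound on $SI_\lambda$ in \eqref{key},
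\[
I_\lambda(Ty,T)=\frac1T\int w\Big(\frac tT\Big)I_\lambda(ty,t)\,dt+O(\kappa'T^{-d}).
\]
So it is enough to show, for fixed $w$, that the right side of \eqref{avg} with $K'=K_\lambda$ and $Q'=Q^T$ is $o(T^{-d})$. There $\vartheta T\le s\le4T$, and $|\Gamma|\le CT^{-d/2}$ by \eqref{Gbd}. Given $\kappa>0$, take $O$ from Theorem \ref{green}(ii) with $R=R_0$. We split the integral in $x'$ into three regions.

\emph{(a) $|x'|>R_0s$.} This part is $o(T^{-d})$ by \eqref{ext}.

\emph{(b) $x'\in sO$.} We have $\|K(t)\|_{L^2}\le C\jp t^{-\frac d4-\frac12}$. So \eqref{split}, \eqref{init}, \eqref{Uh} and \eqref{dec} give $\|U(s)-G^l(s)M\|_{L^2}=o(s^{-d/4})$. By \eqref{Qsize},
\[
\|Q(s)\|_{L^1(sO)}\le C\|U(s)\|_{L^2(sO)}\|U(s)\|_{H^1}\le C(\kappa+o(1))\,T^{-d/2}.
\]
This part is therefore at most $C(\kappa+o(1))T^{-d}$, with $C$ independent of $\kappa$.

\emph{(c) $x'/s\in\overline{B_{R_0}}\setminus O$.} This compact set is disjoint from $\mathcal X(y_0)$. Along any sequence we may assume that $x'/s$ tends to a point $y'$ of it. Then $y'\ne y_0$, and $e=(y'-y_0)/|y'-y_0|$ is not exceptional. Since $\lambda s\ge c\sqrt T$, the vector $\lambda(sy-x')$ tends to infinity in the direction $-e$. Also $\lambda\to0$, and $\tau=-\sigma/(\lambda T)\to0$ for each $\sigma$. Lemma \ref{dark}, \eqref{lap} and dominated convergence in \eqref{Gam} give $\Gamma=o(\lambda^d)$, uniformly in this region. As $\|Q(s)\|_{L^1}\le CT^{-d/2}$, this part is $o(T^{-d})$.

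Since $\kappa$ is arbitrary, \eqref{limit} follows. This proves Theorem \ref{main}. \qed

\subsection{Proof of Theorem \ref{Lp}}

By \eqref{split}, \eqref{init}, \eqref{Uh}, \eqref{dec} and Theorem \ref{green}(iii),
\[
\|U(t)-G^l(t)M\|_{L^1}\le C\eps\jp t^{\frac{d-3}4}+C\eps^2\int_0^t\jp{t-s}^{\frac{d-3}4}\jp s^{-\frac d2}ds\le C\eps\jp t^{\frac{d-3}4}\log(2+t).
\]
Hence $\|U(t)\|_{L^1}\le C\eps\jp t^{\frac{d-1}4}$. Interpolation with $\|U(t)\|_{L^2}\le C\eps\jp t^{-\frac d4}$ gives the theorem. \qed

\section{Appendix}

The first lemma is the classical argument for boundary values of holomorphic functions; compare \cite[Section 3.1]{Ho}.

\begin{lemma}\label{shift}
Let $\phi\in C_c^\infty(\R^d)$ and $|v|=1$. Let $F$ be holomorphic near the set of points $\xi-i\sigma v$ with $\xi\in\supp\phi$ and $0\le\sigma\le\sigma_0$. If $|F(\xi-i\sigma v)|\le C_0\sigma^{-k}$ on this set, then
\[
\Big|\int\phi F\,d\xi\Big|\le C(k,\sigma_0)\,C_0\,\|\phi\|_{W^{k+1,1}} .
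\]
\end{lemma}

\begin{proof}
Let $h(\sigma)=\int\phi(\xi)F(\xi-i\sigma v)\,d\xi$. Integration by parts gives $h^{(j)}(\sigma)=\int(iv\cdot\nabla)^j\phi(\xi)\,F(\xi-i\sigma v)\,d\xi$. So $|h^{(j)}(\sigma)|\le CC_0\sigma^{-k}\|\phi\|_{W^{j,1}}$. Now use Taylor's formula
\[
h(0)=\sum_{j\le k}\frac{(-\sigma_0)^j}{j!}h^{(j)}(\sigma_0)+\frac{(-1)^{k+1}}{k!}\int_0^{\sigma_0}\sigma^kh^{(k+1)}(\sigma)\,d\sigma .\qedhere
\]
\end{proof}

A function is \emph{globally subanalytic} if its real and imaginary parts are definable in the structure $\R_{\rm an}$. This class contains the semialgebraic functions and the restrictions of analytic functions to compact semialgebraic sets. It is closed under algebraic operations, composition and differentiation. We use two known facts.
\begin{itemize}
\item If $F(X,\omega)$ is globally subanalytic and integrable in $\omega$ for each $X$, then $\int F(X,\omega)\,d\omega$ is a finite sum of products of globally subanalytic functions and their logarithms \cite[Theorem 1.3]{CM}. In particular it is definable in $\R_{\rm an,exp}$.
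\item The structure $\R_{\rm an,exp}$ is o-minimal \cite{DMM}. So in a definable family of smooth real functions on $\R$, the number of intervals of monotonicity is bounded independently of the parameters.
\end{itemize}

\begin{lemma}\label{tame}
Let $m_\pi(\zeta)$ be globally subanalytic jointly in $\zeta\in\R^q$, $q\ge2$, and in a finite-dimensional parameter $\pi$. Assume that each $m_\pi$ is $C^2$ and supported in a fixed compact annulus not containing $0$. Then there is $C$, independent of $\pi$ and $R>0$, such that
\[
\|\mathcal F^{-1}m_\pi\|_{L^1(B_R)}\le CR^{\frac{q-1}2}\sum_{j\le2}\|(\zeta\cdot\nabla)^jm_\pi\|_{L^2}.
\]
\end{lemma}

\begin{proof}
In polar coordinates write $m_\pi(r\omega)=re^{-r}\tilde m(r,\omega)$, and extend $\tilde m$ by zero to $r\in\R$. Put $h=(1-\partial_r^2)\tilde m$. This function is globally subanalytic in $(r,\omega,\pi)$, since it vanishes for $r$ outside a fixed compact interval. We have
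\[
\tilde m(r,\omega)=\frac1{2\pi}\iint\frac{e^{i\sigma(r-r')}}{1+\sigma^2}\,h(r',\omega)\,dr'd\sigma .
\]
For fixed $(r',\sigma,\pi)$ define
\[
u_j(X)=\int_0^\infty\!\!\int_{\mathbb S^{q-1}}e^{ir(X\cdot\omega+\sigma)}e^{-r}\omega_jh(r',\omega)\,r^{q-1}d\omega\,dr=(q-1)!\int_{\mathbb S^{q-1}}\frac{\omega_jh(r',\omega)\,d\omega}{(1-i(X\cdot\omega+\sigma))^q}.
\]
Since $\sum_j\omega_j^2=1$, there is a constant $c_q\in\mathbb C$ with
\begin{equation}\label{rep}
\mathcal F^{-1}m_\pi=c_q\iint\frac{e^{-i\sigma r'}}{1+\sigma^2}\sum_j\partial_ju_j\,dr'd\sigma .
\end{equation}
The first formula for $u_j$ and Plancherel's theorem give $\|u_j\|_{H^1(\R^q)}\le C\|h(r',\cdot)\|_{L^2(\mathbb S^{q-1})}$. The second shows that $u_j$ is smooth in $X$ and definable in $\R_{\rm an,exp}$ as a function of $(X,r',\sigma,\pi)$. So on every line parallel to the $X_j$-axis, its real and imaginary parts have a uniformly bounded number of intervals of monotonicity. Hence
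\[
\int_\R|\partial_ju_j|\,dX_j\le C\sup_{X_j}|u_j|\le C\Big(\int_\R\big(|u_j|^2+|\partial_ju_j|^2\big)dX_j\Big)^{1/2}.
\]
Integrating in the other $q-1$ variables and using the Cauchy-Schwarz inequality, we get
\[
\|\partial_ju_j\|_{L^1(B_R)}\le CR^{\frac{q-1}2}\|h(r',\cdot)\|_{L^2(\mathbb S^{q-1})}.
\]
Inserting this in \eqref{rep} and using the Cauchy-Schwarz inequality in $r'$ proves the lemma.
\end{proof}

\end{document}
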